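\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\fF}{\mathfrak F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\nf}{\operatorname{nf}}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Hall--Higman type theorems for nilpotent subgroups]
{Hall--Higman type theorems for nilpotent subgroups of finite classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Hall--Higman theorem for finite classical groups from elements to
subgroups. Let $N$ be the natural module, of characteristic $p$. We prove that, for an
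absolute constant $C$, every irreducible representation of degree at least $|N|^C$ in
any characteristic other than $p$ contains the regular representation, modulo scalars,
of every nilpotent $p'$-subgroup. This covers all semisimple elements, all maximal tori
and all Sylow subgroups for non-defining primes.
\end{abstract}
\maketitle

\section{Introduction}

Tiep and Zalesski \cite{TZ1,TZ2} have been extending the theorem of Hall and Higman
\cite{HH} on minimum polynomials to groups of Lie type. The expected conclusion is that
the minimum polynomial of an element $g$ in an irreducible representation has degree
$o(g)$, the order of $g$ modulo scalars. Equivalently, the representation contains the
regular representation of $\langle g\rangle$ modulo scalars. In this form the question
makes sense for any subgroup. For nilpotent subgroups of solvable groups it was studied
by Berger \cite{Be}. Here we answer it for nilpotent subgroups of classical groups,
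outside the representations of lowest degree.

Let $G$ be one of $\GL_n(q)$, $\GU_n(q)$, $\mathrm{Sp}_n(q)$, $\mathrm O^\epsilon_n(q)$,
where $q$ is a power of a prime $p$. Let $N$ be the natural module and $Z$ the group of
scalars in $G$. Let $k$ be an algebraically closed field of characteristic $\ell\ge0$,
$\ell\ne p$.

\begin{theo}\label{main}
There is an absolute constant $C$ with the following property. Let $V$ be a simple
$kG$-module on which $Z$ acts by the character $\zeta$, and let $H\ge Z$ be a nilpotent
$p'$-subgroup of $G$. Then $V|_H$ has a direct summand isomorphic to the sum of
$\lfloor \dim V/|N|^C\rfloor$ copies of $\Ind_Z^H\zeta$.
\end{theo}

The prime $\ell$ may divide $|H|$, and $C$ does not depend on $n$, $q$, $\ell$ or $H$.

\begin{corol}\label{cor}
Suppose that $\dim V\ge|N|^C$.
\begin{enumerate}[\rm(i)]
\item Every semisimple element $g$, of arbitrary order, has minimum polynomial of degree
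$o(g)$ on $V$. The same holds for $\mathrm{SL}_n(q)$ and $\mathrm{SU}_n(q)$.
\item If $T$ is a maximal torus, then every character $T\to k^\times$ that agrees with
$\zeta$ on $T\cap Z$ is a weight of $V$.
\item Let $R$ be a Sylow $r$-subgroup, $r\ne p$. If $r=\ell$, then $V$ has a non-zero
free $k[R/(R\cap Z)]$-summand. If $r\ne\ell$, then every simple $kR$-module lying over
$\zeta|_{R\cap Z}$ occurs in $V$.
\end{enumerate}
\end{corol}

Character degrees of $G$ reach about $|N|^{n/4}$ or more, so for large $n$ only the
bottom of the range is excluded. The threshold is best possible apart from the value of
$C$, as maximal tori have order about $|N|^{1/2}$ or $|N|$. It would not be enough to
exclude the Weil modules. For $n=3^a\ge9$, a Sylow $3$-subgroup of $\GU_n(2)/Z$ has
order $3^{3(n-1)/2}>4^n$, which exceeds the number of isotropic points of $N$. The
hypothesis $p\nmid|H|$ cannot be dropped, since $G$ has abelian $p$-subgroups of order
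about $|G|^{1/4}$. We do not compute $C$. Consequently Theorem \ref{main} says nothing
about groups of small rank, and it does not treat the exceptional groups.

The closest earlier results are these.
\begin{enumerate}[\rm(i)]
\item Elements of prime power order $r^a$ were treated by Zalesski \cite{Z} for cyclic
Sylow $r$-subgroups and $\ell\in\{0,r\}$, and by Di Martino and Zalesski \cite{DZ} for
elements of parabolic subgroups. Tiep and Zalesski obtained the lower bound
$r^{a-1}(r-1)$, with listed exceptions, for classical groups \cite{TZ1}, and the exact
degree for five families of exceptional groups \cite{TZ2}.
\item For $\ell=0$, statements like Corollary \ref{cor}(ii) were proved for particular
cyclic tori by Heide, Saxl, Tiep and Zalesski \cite{HSTZ}.
\item For $\ell=0$, the character bounds of Larsen and Tiep \cite{LT} give a regular
summand whenever they make $\sum_{h\in H\setminus Z}|\chi(h)|/\chi(1)$ small. This sum
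need not be small when $H$ contains many reflections.
\end{enumerate}

The proof uses no decomposition numbers. It rests on restriction to abelian unipotent
subgroups, as in Landazuri and Seitz \cite{LS}, and on a modular version of the rank of
Gurevich and Howe \cite{GH}. Section \ref{s:rank} develops this tool. We then split $N$
into summands permuted by $H$, and treat a single summand (Section \ref{s:prim}), large
summands (Section \ref{s:large}) and small summands (Section \ref{s:small}).

\medskip
{\bf Notation.} The space $N$ has dimension $n$ over a field $\FF$ of order
$Q\in\{q,q^2\}$. We speak of the \emph{linear case} if $G=\GL_n(q)$, and of the
\emph{form case} otherwise. Quadratic forms on $N$ have non-degenerate polar form. A
\emph{decomposition} $N=N_1\perp\dots\perp N_t$ is an orthogonal direct sum in the form
case and any direct sum in the linear case. We write $G(N_i)\le G$ for the classical
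group of the summand $N_i$. The \emph{support} of a linear transformation is the
codimension of its largest eigenspace over $\overline\FF$. A \emph{base} of a linear
group is a set of vectors with trivial pointwise stabilizer. If $\ell=0$, then all
elements are $\ell'$-elements and all $\ell$-groups are trivial.

\section{Preliminaries}

For $Z\le H\le G$ put $k_\zeta H=kH/(z-\zeta(z):z\in Z)$. This is a symmetric algebra,
and its regular module is $\Ind_Z^H\zeta$. Let $V$ be a $k_\zeta H$-module and $S$ a
simple one, with primitive idempotent $e_S$. Let $m_S(V)$ be the multiplicity of the
projective cover of $S$ as a direct summand of $V$. Then $m_S(V)=\dim z_SV$, where $z_S$
spans $e_S\operatorname{soc}(k_\zeta H)e_S$. Put
\[
\rho_H(V)=\min_S\ m_S(V)/\dim S .
\]
Thus $V$ has a free summand of rank $\lfloor\rho_H(V)\rfloor$. The number $m_S(V)$ is at
least the sum of the corresponding numbers for the factors of any filtration of $V$.
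Also $\rho_K(V)\ge\rho_H(V)$ if $Z\le K\le H$.

\begin{lemma}\label{sparse}
Let $Z\le K\le H$. Let $e$ be an idempotent endomorphism of $V$ commuting with $K$, such
that $ehe=0$ for all $h\in H\setminus K$. Then $\Ind_K^H(eV)$ embeds in $V$. In
particular, $\rho_H(V)\ge\rho_K(eV)$.
\end{lemma}

\begin{proof}
The idempotents $heh^{-1}$, $h\in H/K$, are mutually orthogonal.
\end{proof}

The next lemma belongs to the theory of almost invariant subspaces, see \cite{KP,PR}.
The proof is a familiar submodularity argument, compare \cite[\S6]{ABRS}. Define a metric
on subspaces by $d(W,W')=\dim(W+W')-\dim(W\cap W')$.

\begin{lemma}\label{almost}
Let $W$ be a subspace of a simple $kG$-module $V$, with $d(W,gW)\le\delta$ for all
$g\in G$. Then $\min(\dim W,\dim V/W)\le\delta$.
\end{lemma}

\begin{proof}
The function $f(E)=\sum_g d(E,gW)$ is $G$-invariant and satisfies
$f(E+E')+f(E\cap E')\le f(E)+f(E')$. So the subspaces minimizing $f$ are closed under
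intersection, and the smallest of them is $0$ or $V$. Finally $f(W)\le|G|\delta$.
\end{proof}

\begin{lemma}\label{random}
Let $\beta$ be a sesquilinear pairing of rank at least $s$ between $\FF$-spaces $X$ and
$Y$, possibly equal, and let $0\le r<s\le t$. Choose uniformly at random a linearly
independent family of vectors, among them $x_1,\dots,x_t\in X$ and $y_1,\dots,y_t\in Y$.
Let $B$ be a $t\times t$ matrix depending only on the other members of the family. Then
$(\beta(x_i,y_j))-B$ has rank at most $r$ with probability at most
$2^{s+5}Q^{-(t-s)(s-r)/2}$.
\end{lemma}

\begin{proof}
At the cost of a factor $16$ we may choose all the vectors independently and uniformly,
and then fix $B$. A uniform $u\times t$ matrix has rank at most $u-c$ with probability
at most $2^uQ^{-(t-u)c}$, since $c$ rows must depend on earlier ones. Put
$u=\lceil(s+r+1)/2\rceil$. The functionals $\beta(x_i,\cdot)$ span a space of dimension
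less than $u$ with probability at most $2^sQ^{-(t-s)(s-u+1)}$. Otherwise $u$ rows of our
matrix are uniformly distributed, and they have rank at most $r$ with probability at most
$2^sQ^{-(t-s)(u-r)}$. Both $s-u+1$ and $u-r$ are at least $(s-r)/2$.
\end{proof}

\begin{lemma}\label{cited}
\begin{enumerate}[\rm(i)]
\item {\rm\cite{HP}} A $p'$-subgroup of $\GL(N)$ has a base of size at most $2$. In
particular, its order is at most $|N|^2$.
\item {\rm\cite{Se}} A solvable permutation group admits a colouring of the points with
five colours that is preserved only by the identity.
\item {\rm\cite{GLPS,Li}} A finite non-abelian simple group $S$ is a product of at most
$c\log|S|/\log|A|$ conjugates of any subset $A$ with $|A|\ge2$, where $c$ is absolute.
\end{enumerate}
\end{lemma}

The following consequence of Eteve's work is needed only in Lemma \ref{tate}. Let
$\ell>0$, and let $\mathbf G$ be a connected reductive group in characteristic $p$, with
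Frobenius map $F$, maximally split torus $\mathbf T$ and Weyl group $W$. For $y\in W$
let $Y(\dot y)$ be the Deligne--Lusztig variety. The perfect complex
$R_y=R\Gamma_c(Y(\dot y),k)[l(y)]$ is the direct sum of complexes $R_{y,\theta}$ indexed
by the blocks $\theta$ of $k\mathbf T^{yF}$.

\begin{lemma}\label{tilt}
Let $w$ be a product of distinct simple reflections. There is a projective
$k\mathbf G^F$-module $P_w$ which, in the derived category, is an iterated extension of
complexes $R_{y,\theta}$ with $y\le w$. Each of these occurs at most once, and every
$R_{w,\theta}$ occurs.
\end{lemma}

\begin{proof}
By \cite[\S\S1.2.2, 2.2, 2.3]{E1}, there is an exact functor from the free monodromic
Hecke category that sends the standard objects $\Delta_{y,\theta}$ to the $R_{y,\theta}$
and tilting objects to projective modules. For each block $\theta$ of
$k\mathbf T^{wF}$, form the Bott--Samelson convolution, with monodromy $\theta$, of the
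tilting objects of the simple reflections in $w$. It is tilting
\cite[Theorem 3.1.7]{E2}. The factor for a reflection $s$ has a standard filtration with
one term at $s$ and at most one at $1$. The subwords of $w$ are reduced and give
distinct elements, so each $\Delta_{y,\theta}$ occurs at most once. Apply the functor
and sum over $\theta$.
\end{proof}

\section{The rank of a cross-characteristic module}\label{s:rank}

In the form case, a \emph{frame} $\fF$ of dimension $d$ is a totally singular
$d$-subspace $X$ of $N$, and we put $Y=X$. In the linear case it is a pair of
$d$-subspaces $X\le N$, $Y\le N^*$ with $Y(X)=0$. Frames exist for all $d\le n/2-1$, and
those of a given dimension are conjugate. The stabilizer of $\fF$ induces on it the group
$L(\fF)=\GL(X)$, respectively $\GL(X)\times\GL(Y)$.

Let $A(\fF)$ be the pointwise stabilizer of $X^\perp$ in the form case, and
$1+X\otimes Y$ in the linear case. It is an abelian $p$-group. For $x\in X$, $y\in Y$ it
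contains the element
\[
\tau(x,y):\ z\mapsto z+(z,y)x-\ep(z,x)y,\qquad\text{respectively}\qquad
\tau(x,y)=1+x\otimes y,
\]
where the sign $\ep$ is defined by $(v,u)=\ep\overline{(u,v)}$. Fix a non-trivial
additive character $\psi$ of $\FF$ factoring through the absolute trace. A character
$\lam$ of $A(\fF)$ defines a sesquilinear pairing $\beta_\lam$ on $X\times Y$ by
$\lam(\tau(cx,y))=\psi(c\beta_\lam(x,y))$ for $c\in\FF$. For linear, unitary and
orthogonal groups this identifies the characters with arbitrary, skew-hermitian and
alternating pairings, respectively. For symplectic groups the characters correspond to
the quadratic forms on $X$, and $\beta_\lam$ is the polar form. The \emph{rank} of
$\lam$ is that of $\beta_\lam$.

From now on $V$ is a simple $kG$-module, $D=\dim V$, and $V_\lam$ is the
$\lam$-eigenspace. The \emph{rank} of $V$ is the largest rank of a character $\lam$ with
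$V_\lam\ne0$. If it is at least $j$, then $n\ge2j$, and every frame of dimension greater
than $j$ has a character of rank at least $j$ occurring in $V$.

We say that a statement holds \emph{for $V$ of large rank} if it holds whenever the rank
exceeds a constant depending only on the parameters given at the start of the statement.
In such a statement we may assume that $n$ is large too.

\begin{lemma}\label{dim}
\begin{enumerate}[\rm(i)]
\item For each $j$ there is $C_j$ such that $D\le|N|^{C_j}$ if $V$ has rank less than $j$.
\item Given $a$, we have $D\ge|N|^a$ for $V$ of large rank.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $n$ is large. Let $A=A(\fF)$ for a maximal frame, so that
$|A|\ge|G|^{1/5}$. As $A$ has at most $|N|^{j+1}$ characters of rank less than $j$, the
image of $kA$ in $\operatorname{End}V$ has at most this dimension. By Lemma
\ref{cited}(iii), applied to $G'/Z(G')$, the group $G$ is covered by at most $|N|$
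translates of a product of boundedly many conjugates of $A$. Since $G$ spans
$\operatorname{End}V$, the claim follows.

(ii) Let $\lam$ be a character of $A$ of rank at least $s$ occurring in $V$. By Lemma
\ref{random} with $r=0$ and $t=\lfloor n/6\rfloor$, its orbit under $L(\fF)$ has length
at least $2^{-s-5}Q^{(t-s)s/2}$. Choose $s$ large in terms of $a$.
\end{proof}

Let $W_r(\fF)$ be the sum of the $V_\lam$ over the characters of $A(\fF)$ of rank at
most $r$.

\begin{propo}\label{low}
Given $a$, $r$ and $\eta>0$, the following holds for $V$ of large rank. If $\fF$ has
dimension at least $\eta n$, then $\dim W_r(\fF)\le|N|^{-a}D$.
\end{propo}

\begin{proof}
We may assume that $\eta\le1/4$ and that $\fF$ has dimension $2m$, where
$m=\lfloor\eta n/2\rfloor$. Let $\fF_0$ be a subframe of dimension $m$. Put
\[
j=r+\lceil20a/\eta\rceil,\qquad t=\lfloor m/2\rfloor,\qquad\gamma=2^{j+5}Q^{-(t-j)/2}.
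\]
We may assume that $V$ has rank at least $j$, that $\gamma\le1/6$ and that
$4\gamma\le|N|^{-\eta/20}$. Put $w_j=D$. For $i<j$ put $w_i=\dim W_i(\fF)<D$, and let
$\delta_i$ be the codimension of $W_i(\fF)$ in $W_i(\fF_0)$.

Let $i<s\le j$. By Lemma \ref{random}, a random $L(\fF)$-conjugate of a character of
rank at least $s$ has rank at most $i$ on $\fF_0$ with probability at most
$\gamma^{s-i}$. Hence
\begin{equation}\label{delta}
\delta_i\le\gamma(D-w_i),\qquad \delta_i\le\sum_{s=i+1}^j\gamma^{s-i}w_s .
\end{equation}
Two frames $\fF_1,\fF_2$ of dimension $m$ lie in a summand of dimension at most $4m$,
and the complementary summand contains a frame $\fF_3$ of dimension $m$. The chain
\[
\fF_1\subset\fF_1\oplus\fF_3\supset\fF_3\subset\fF_2\oplus\fF_3\supset\fF_2
\]
gives $d(W_i(\fF_1),W_i(\fF_2))\le4\delta_i$. By Lemma \ref{almost}, one of
$w_i+\delta_i$ and $D-w_i-\delta_i$ is at most $4\delta_i$. The first inequality in
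\eqref{delta} excludes the latter, so $w_i\le3\delta_i$. The second inequality and
downward induction now give $w_i\le(4\gamma)^{j-i}D$. Take $i=r$.
\end{proof}

A \emph{standard subgroup} on $N_1$ is either $G(N_1)$ for a summand $N_1$, or, in the
form case, the factor $\GL(N_1)$ of a Levi subgroup for a totally singular subspace
$N_1$.

\begin{corol}\label{standard}
Given $a$, $r$ and $\eta>0$, the following holds for $V$ of large rank. If $G_1$ is a
standard subgroup on $N_1$ and $\dim N_1\ge\eta n$, then the composition factors of
$V|_{G_1}$ of rank at most $r$ have total dimension at most $|N|^{-a}D$.
\end{corol}

\begin{proof}
For $G(N_1)$ this follows at once from Proposition \ref{low}. For $\GL(N_1)$, identify
$N_1^*$ with the opposite totally singular subspace. A maximal frame $(X,Y)$ of $N_1$
gives a frame $X\oplus Y$ of $N$, and restriction of characters is restriction of
$\beta_\lam$ to $X\times Y$. Choose $s$ large in terms of $a,r,\eta$. Apply Proposition
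\ref{low} to the characters of $A(X\oplus Y)$ of rank less than $s$, and Lemma
\ref{random} to each orbit of the others.
\end{proof}

\begin{lemma}\label{fixed}
Given $a$, the following holds for $V$ of large rank. If $g\in G$ stabilizes a frame and
has support at least $n/10$ on $X$ and on $Y$, then
$\sum_{g\lam=\lam}\dim V_\lam\le|N|^{-a}D$.
\end{lemma}

\begin{proof}
Put $t=\lfloor n/50\rfloor$. Choose $x_1,\dots,x_t\in X$ and $y_1,\dots,y_t\in Y$
successively, so that all the $x_i,gx_i,y_i,gy_i$ are linearly independent. This is
possible because, for a subspace $E$ of $X$, the proportion of $x\in X$ with $x\in E$ or
$gx\in E+\langle x\rangle$ is at most $Q^{\dim E+2-n/10}$, and similarly for $Y$. If
$g\lam=\lam$, then $\beta_\lam(x_i,y_j)=\beta_\lam(gx_i,gy_j)$ for all $i,j$. By Lemma
\ref{random} with $r=0$, this holds for a proportion at most $2^{s+5}Q^{-(t-s)s/2}$ of
any orbit of characters of rank at least $s$. Choose $s$ large in terms of $a$, and apply
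Proposition \ref{low} to the remaining characters.
\end{proof}

\begin{lemma}\label{heis}
Let $N=N_0\perp N_1$, and let $K\le G(N_1)$ have a base of size at most $b$. Let $\fF$
be a frame in $N_0$ and $\lam$ a character of $A(\fF)$ of rank at least $2b+2$. Then
$V_\lam$ has a free $kK$-summand of rank $\dim V_\lam/|N_1|^b$.
\end{lemma}

\begin{proof}
Consider the form case. Choose $X_1\le X$ with basis $x_1,\dots,x_b$, meeting the
radical of $\beta_\lam$ trivially, such that $\lam$ is trivial on $A(X_1)$. For $x\in X$
and $v\in N_1$ there is an isometry
\[
E(x,v):\ z\mapsto z+(z,v)x-\ep(z,x)v+c(z,x)x
\]
with suitable $c\in\FF$. These isometries centralize $A(\fF)$, and
$[E(x,v),E(y,w)]=\tau(-\ep(w,v)x,y)$. Let $R$ be generated by $A(X_1)$ and the $E(x,v)$
with $x\in X_1$. It acts on $V_\lam$ through the abelian group
$R/A(X_1)\cong\Hom(N_1,X_1)$, whose character group is $N_1^b$ as a $G(N_1)$-set. The
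element $E(y,w)$ permutes the $R$-eigenspaces in $V_\lam$, translating their characters
by $\pm(\beta_\lam(x_i,y)w)_{1\le i\le b}$. These vectors generate $N_1^b$, so all
$|N_1|^b$ eigenspaces have the same dimension. The sum of the eigenspaces over a regular
$K$-orbit is the required summand.

In the linear case argue in the same way with $R=1+X_1\otimes N_1^*$ and the elements
$1+w\otimes y$, using $[1+x\otimes v,1+w\otimes y]=\tau(v(w)x,y)$.
\end{proof}

\begin{corol}\label{occur}
Given $d$, the following holds for $V$ of large rank. For every frame $\fF$ of dimension
at most $d$ and every character $\lam$ of $A(\fF)$, we have $\dim V_\lam\ge D/|N|$.
\end{corol}

\begin{proof}
The frame lies in a summand $N_1$ of dimension at most $2d$. Take a maximal frame in the
complement. By Proposition \ref{low}, its characters of rank at least $4d+2$ account for
at least half of $V$. By Lemma \ref{heis} with $K=A(\fF)$ and $b=2d$, we get
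$\dim V_\lam\ge D/(2Q^{4d^2})$.
\end{proof}

The last lemma of this section allows us to discard a summand.

\begin{lemma}\label{discard}
Given $b$ and $d$, the following holds for $V$ of large rank. Let $N=N_0\perp N_1$, let
$K_i\le G(N_i)$ contain the scalars of $G(N_i)$, and let $K_1$ have a base of size at
most $b$. Let $\lam$ be a character of rank at least $2b+2$ for a frame of dimension at
most $d$ in $N_0$. Suppose that $\rho_{K_0}(V_0)\ge\gamma\dim V_0$ for every simple
$kG(N_0)$-module $V_0$ in which $\lam$ occurs. Then
$\rho_{K_0\times K_1}(V)\ge\gamma D/|N|^{b+1}$.
\end{lemma}

\begin{proof}
Let $S=S_0\otimes S_1$ be a simple $k_\zeta[K_0\times K_1]$-module. Let $z$ be the socle
element attached to $S_1$ in the full group algebra $kK_1$. Then $zV$ is a
$G(N_0)$-module, on which the scalars act by the central character of $S_0$. The product
$z_{S_0}z$ is a scalar multiple of $z_S$, so $m_S(V)\ge m_{S_0}(zV)$. By Lemma
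\ref{heis} and Corollary \ref{occur}, the composition factors of $zV$ in which $\lam$
occurs have total dimension at least $\dim zV_\lam\ge\dim S_1\cdot D/|N|^{b+1}$. Hence
$m_S(V)\ge\gamma\dim S\cdot D/|N|^{b+1}$.
\end{proof}

\section{The case of a primitive subgroup}\label{s:prim}

We call $H$ \emph{primitive} if it preserves no decomposition with more than one
summand. Let $\phi$ be the Brauer character of $V$. For an $\ell$-subgroup $K$, let
$\nf_K(V)$ be the codimension of a maximal free summand of $V$ as a module for
$\bar K=K/(K\cap Z)$. This number is subadditive in filtrations. Since the norm element
kills a module without free summands, Tate cohomology gives the bound
\begin{equation}\label{nf}
\nf_K(V)\le|\bar K|\dim\hat H^0(\bar K,V).
\end{equation}
We first consider elements that are irreducible on $N$.

\begin{lemma}\label{green}
Given $a$, for $V$ of large rank every irreducible $\ell'$-element $g$ satisfies
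$|\phi(g)|\le|N|^{-a}D$.
\end{lemma}

\begin{proof}
Let $G^\circ$ be the corresponding finite connected reductive group, of index at most $2$
in $G$. It contains $g$ as a regular semisimple element. The maximal torus
$T=C_{G^\circ}(g)$ lies in the field $\FF[g]$, and
$|N_{G^\circ}(T):T|\le n\le|T|\le|N|$. Let $f$ be an irreducible constituent of
$\phi|_{G^\circ}$, extended by zero to $\ell$-singular elements. Write its
Deligne--Lusztig restriction as ${}^*R_Tf=\sum_\theta m_\theta\theta$.

By the character formula \cite[Proposition 12.2]{DM}, ${}^*R_Tf(g)=f(g)$, and
${}^*R_Tf$ vanishes on $\ell$-singular elements. So $m_\theta$ depends only on the
$N_{G^\circ}(T)$-orbit of $\theta_{\ell'}$. By \cite{BM}, all $\ell'$-characters
$\theta$ with $m_\theta\ne0$ correspond to a single semisimple class $(s)$ of the dual
group. The connected centralizer of $s\in T^*$ is a classical group over an extension
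field, in which the tori of the type of $T^*$ form a single class. So these characters
form one $N_{G^\circ}(T)$-orbit. Thus all non-zero $m_\theta$ are equal, and
\[
|f(g)|\le|{}^*R_Tf(1)|=\frac{|T|}{|G^\circ|}\Bigl|\sum_u\mathcal Q_T(u)f(u)\Bigr|
\le|N|\Bigl(\frac1{|G^\circ|}\sum_u|f(u)|^2\Bigr)^{1/2}.
\]
Here $u$ runs over the unipotent elements, and the Green function satisfies
$|G^\circ|^{-1}\sum_u\mathcal Q_T(u)^2=|N_{G^\circ}(T)|/|T|^2\le1$ by
\cite[Theorem 6.9]{DL}.

Each $u$ lies in a Borel subgroup, so it stabilizes a maximal frame. If
$\dim C_N(u)\le n/10$, then Lemma \ref{fixed} gives $|f(u)|\le|N|^{-a-2}D$. By Witt's
theorem, $G$ has at most $Q^{2c^2}$ orbits on $N^c$. By the orbit counting lemma, the
proportion of $x\in G^\circ$ with $\dim C_N(x)>n/10$ is therefore at most
$2Q^{2c^2-cn/10}$. This is below $|N|^{-2a-4}$ for a suitable $c$ depending on $a$. The
lemma follows.
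\end{proof}

\begin{lemma}\label{tate}
Let $n>2$, and let $g$ be an irreducible $\ell$-element with $g^\ell\in Z$. Then
$\nf_{\langle g\rangle}(V)\le|N|^5$.
\end{lemma}

\begin{proof}
Suppose that $g^\ell=1$. A Sylow $\ell$-subgroup $P$ containing $g$ lies in
$\FF[g]^\times$. It is cyclic and a trivial intersection subgroup, and
$|N_G(P)|\le n|N|$. By the Green correspondence, $V|_{N_G(P)}$ has at most one
non-projective indecomposable summand. This is a summand of a module induced from an
indecomposable $kP$-module, so its dimension is at most $|N_G(P)|$.

Suppose that $g^\ell\ne1$. Then $\ell$ divides $|Z|$, so $n=\ell<Q$, and
$G=\mathbf G^F$ is linear or unitary. Let $\mathbf U$ be the unipotent radical of a
Borel subgroup containing $C_{\mathbf G}(g)$. The Lang map gives a $G$-torsor
$\mathbf Y\to\mathbf U$. We choose $\mathbf U$ so that $\mathbf Y$ is an affine space
bundle over $Y(\dot w)$ for a (twisted) Coxeter element $w$. Let $\mathcal L$ be the
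local system on $\mathbf U$ associated with this torsor and $V$. It is equivariant for
conjugation by $\Gamma=\langle g\rangle/\langle g^\ell\rangle$, and its stalk at $1$ is
the $\Gamma$-module $V$. As $g$ is regular, $\Gamma$ acts freely on
$\mathbf U\setminus\{1\}$. So $R\Gamma_c(\mathbf U\setminus\{1\},\mathcal L)$ is a
perfect complex of $k\Gamma$-modules, as in \cite[\S3]{DL}, and
\[
\hat H^0(\Gamma,V)\cong\hat H^0(\Gamma,R\Gamma_c(\mathbf U,\mathcal L)).
\]
Let $h(y)$ be the total dimension of the cohomology of $R\!\Hom_G(V^*,R_y)$. Up to a
shift, $R\Gamma_c(\mathbf U,\mathcal L)=R\!\Hom_G(V^*,R_w)$. By \eqref{nf},
$\nf_{\langle g\rangle}(V)\le n\,h(w)$.

For $y\le w$, Lemma \ref{tilt} gives $h(y)\le\dim\Hom_G(V^*,P_y)+\sum_{x<y}h(x)$. Let
$\chi$ be an ordinary irreducible character whose reduction contains $V^*$. Then
$\dim\Hom_G(V^*,P_y)$ is at most the multiplicity of $\chi$ in the character of $P_y$.
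That character is a signed sum of Deligne--Lusztig characters $R_x^\theta$, $x\le y$,
with no pair $(x,\theta)$ repeated. For each $x$, at most $|W|$ of these contain $\chi$,
with multiplicity at most $|W|^{1/2}$ in absolute value. So
$\dim\Hom_G(V^*,P_y)\le2^n(n!)^2$. The interval below $w$ is Boolean of rank less than
$n$, so there are at most $n^n$ descending chains starting at $w$. Hence
$n\,h(w)\le n^{n+1}2^n(n!)^2\le Q^{5n}$.
\end{proof}

\begin{lemma}\label{elements}
Given $a$, the following holds for $V$ of large rank. Let $K$ be a $p'$-subgroup with at
most five isomorphism types of irreducible constituents on $N$, all of whose non-scalar
elements have support at least $n/2$.
\begin{enumerate}[\rm(i)]
\item If $K=\langle g\rangle$ for a non-scalar $\ell'$-element $g$, then
$|\phi(g)|\le|N|^{-a}D$.
\item If $K$ is an $\ell$-group which is cyclic with $|\bar K|=\ell$, or has order $8$,
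then $\nf_K(V)\le|N|^{-a}D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that all the constituents have dimension at most $n/1000$. In the linear
case write $N=X\oplus X'\oplus R$ with $X\cong X'$ and $R$ multiplicity free, and put
$Y=X'^*$. In the form case let $U$ be a maximal invariant totally singular subspace, and
$U'$ an invariant opposite one. Each constituent occurs at most twice in
$(U\oplus U')^\perp$. Write $U=U_1\oplus U_2\oplus U_3$ with $U_1\cong U_2$ and $U_3$
multiplicity free. Decompose $U'$ dually, and put $X=U_1\oplus U_2'$.

In both cases we have an invariant frame with $N\cong X\oplus X\oplus R$ as $K$-modules
and $\dim R\le n/50$. So Lemma \ref{fixed} applies to every non-scalar element of $K$.
This gives (i). It also gives (ii), since the $V_\lam$ with trivial stabilizer in
$\bar K$ span a free module, and $\bar K$ has at most seven minimal subgroups.

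Now let $N_1$ be an irreducible submodule of dimension greater than $n/1000$. As $n$ is
large, $K=\langle g\rangle$ is cyclic. In the form case $N_1$ is non-degenerate or
totally singular. So $g=g_1g_2$, where $g_1$ is an irreducible element of a standard
subgroup $G_1$ on $N_1$, and $g_2$ centralizes $G_1$. On each composition factor of $V$
for $G_1\langle g_2\rangle$ the element $g_2$ acts as a scalar, which is $1$ in case
(ii). To the factors of large rank apply Lemma \ref{green}, or Lemmas \ref{tate} and
\ref{dim}(ii), with exponent $1000(a+1)$. To the others apply Corollary \ref{standard}.
Summing over the factors gives the result.
\end{proof}

\begin{propo}\label{prim}
For $V$ of large rank, every primitive nilpotent $p'$-subgroup $H\ge Z$ satisfies
$\rho_H(V)\ge D/(2|H|)\ge10$.
\end{propo}

\begin{proof}
Let $B$ be an abelian normal subgroup of $H$. By primitivity, $N|_B$ is homogeneous or is
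the sum of two dual homogeneous components. So $B$ is cyclic and semiregular on non-zero
vectors. By \cite[Theorem 5.4.10]{Go}, the Sylow subgroups of $H$ are cyclic, except
that the Sylow $2$-subgroup may be dihedral, semidihedral or generalized quaternion. So
we may take $B=\langle c\rangle$ self-centralizing and of index at most $2$.

As $h^2\in B$, each $h\in H$ has at most four types of constituents on $N$. If
$h\notin Z$, its support is at least $n/2$. Indeed, for $h\in B$ all eigenvalues have
the same multiplicity. For $h\notin B$, an eigenspace $E$ of dimension greater than
$n/2$ would meet $cE$, giving a fixed vector of $h^{-1}chc^{-1}\in B\setminus\{1\}$.
Thus Lemma \ref{elements} applies to the subgroups used below. We take $a=9$.

Write $H=P\times R$, where $P$ is the Sylow $\ell$-subgroup. We claim that
\begin{equation}\label{nfP}
\nf_P(V)\le|P|^3|N|^{-9}D.
\end{equation}
Suppose that $P$ is cyclic. A non-free Jordan block of $\bar P$ remains non-free on the
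subgroup of order $\ell$, so \eqref{nfP} follows from Lemma \ref{elements}(ii).
Otherwise $\ell=2$, $|P\cap Z|=2$, and $\bar P$ is dihedral. A dihedral $2$-group
$\Delta$ of order at least $8$ has classes $x_1,x_2\in H^1(\Delta,\FF_2)$ with
$x_1x_2=0$, whose kernels $\Delta_1,\Delta_2$ are its non-cyclic maximal subgroups. The
Gysin sequences of these classes give
\[
\dim\hat H^i(\Delta,V)\le\dim\hat H^i(\Delta_1,V)+\dim\hat H^{i+1}(\Delta_2,V).
\]
Iterate this down to four-groups $\bar K$, where $|K|=8$. For these,
$\dim\hat H^i(\bar K,V)\le(i+1)\nf_K(V)$ when $i\ge0$. Now \eqref{nf} and Lemma
\ref{elements}(ii) give \eqref{nfP}.

The simple $k_\zeta H$-modules are the simple $kR$-modules $S$ lying over $\zeta$. By
Lemma \ref{elements}(i), the $P$-module $\Hom_R(S,V)$ has dimension at least
$\dim S\,(|R|^{-1}-|N|^{-9})D$. It is a summand of $V|_P$, and $|H|\le|N|^2$. So
\eqref{nfP} gives
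\[
m_S(V)\ge\dim S\,\bigl(|H|^{-1}-2|H|^3|N|^{-9}\bigr)D\ge\dim S\cdot D/(2|H|).
\]
Finally, $D\ge20|H|$ by Lemma \ref{dim}(ii).
\end{proof}

\section{The case of large summands}\label{s:large}

Suppose that $H$ permutes the summands of $N=N_1\perp\dots\perp N_t$. Put $G_i=G(N_i)$,
let $Z_i$ be its group of scalars, and let $H_i\le G_i$ be the group induced on $N_i$ by
its stabilizer in $H$.

\begin{propo}\label{large}
There are absolute constants $m_0$ and $C_1$ such that the following holds for $V$ of
large rank. Let $H\ge Z$ be a nilpotent $p'$-group, and suppose that $\dim N_i\ge m_0$
and $H_i$ is primitive for every $i$. Then $\rho_H(V)\ge D/|N|^{C_1}$.
\end{propo}

\begin{proof}
Choose an even $j$ such that Proposition \ref{prim} holds for modules of rank at least
$j$, and put $m_0=4j+6$. We may assume that $t>1$. Put $B=\prod H_i$, $\tilde H=BH$ and
$\tilde Z=\prod Z_i$. Let $\nu$ be the sum of the elements of
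$O_\ell(Z_2\times\dots\times Z_t)$. It acts on $V$ as the norm element of
$O_\ell(\tilde Z)/O_\ell(Z)$, so $\nu V$ is a module for $(\prod G_i)H$. Let $\bar V$ be
the direct sum of its composition factors. Then $\bar V$ is semisimple for $\prod G_i$.

Take a frame of dimension $2j+2$ in $N_1$ and frames $\fF_i$ of dimension $j$ in the
other $N_i$, with characters $\lam_i$ of full rank. The group
$\prod_{i>1}(Z_i\times A(\fF_i))$ has a base of size $j$. Let
$\alpha:\tilde Z\to k^\times$ extend $\zeta$. By Lemma \ref{heis} and Corollary
\ref{occur}, the joint eigenspace of $\alpha,\lam_1,\dots,\lam_t$ in $\nu V$ has
dimension at least $D/|N|^{j+1}$. So the simple constituents
$V_1\otimes\dots\otimes V_t$ of $\bar V$ with central character $\alpha$, and with all
$V_i$ of rank at least $j$, have total dimension at least $D/|N|^{j+1}$.

By Proposition \ref{prim}, each such $V_i$ has five independent $H_i$-summands, each the
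sum of at least $\dim V_i/(20|H_i|)$ copies of $\Ind_{Z_i}^{H_i}(\alpha|_{Z_i})$. The
projections onto them define orthogonal idempotents $f_{i,1},\dots,f_{i,5}$ of
$kG_i/\operatorname{rad}kG_i$, taken to be zero on modules of smaller rank. They commute
with $H_i$. We may therefore choose them for one $i$ in each $H$-orbit, and define the
others by $hf_{i,c}h^{-1}=f_{h(i),c}$.

Let $\kappa$ be a colouring of $\{1,\dots,t\}$ as in Lemma \ref{cited}(ii), and put
$f=\prod f_{i,\kappa(i)}$. Then $fhf=0$ on $\bar V$ for $h\in\tilde H\setminus B$. As
$20^t\le|N|$ and $|B|\le|N|^2$, the module $f\bar V$ contains
$u=\lceil D/|N|^{j+4}\rceil$ copies of $\Ind_{\tilde Z}^B\alpha$ for every $\alpha$. By
Lemma \ref{sparse}, $\bar V$ contains $u$ copies of
$\bigoplus_\alpha\Ind_{\tilde Z}^{\tilde H}\alpha\cong\nu k_\zeta\tilde H$. This module
is projective for $\tilde H/O_\ell(\tilde Z)$, so $\nu V$ also contains $u$ copies of it.

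Let $\nu v_1,\dots,\nu v_u$ generate these copies. The map $(k_\zeta\tilde H)^u\to V$
defined by $v_1,\dots,v_u$ is injective on $\nu(k_\zeta\tilde H)^u$. This is the space
of fixed points of the $\ell$-group $O_\ell(\tilde Z)$, so the map is injective. Hence
$\rho_H(V)\ge\rho_{\tilde H}(V)\ge u$.
\end{proof}

\section{The case of small summands}\label{s:small}

Here we construct idempotents to which Lemma \ref{sparse} applies. Call an integer $d>6$
\emph{admissible} if it is not the order of $Q$ modulo $\ell$, and has an odd divisor
$d_1>1$ that is not the order of $q$ modulo $\ell$. For $\ell=0$ the conditions on
orders are void.

For admissible $d$, Zsigmondy's theorem gives primes $r,r'\ne\ell$ such that $Q$ has
order $d$ modulo $r$ and $q$ has order $d_1$ modulo $r'$. Fix an element $s_0$ of order
$\operatorname{lcm}(r,r')$ in $\FF_{Q^d}^\times\le\GL_d(Q)$. Let $\mathcal E$ be the set
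of ordinary irreducible characters of $\GL_d(Q)$ whose semisimple label has
$\{r,r'\}$-part conjugate to $s_0$. It has the following properties.
\begin{enumerate}[\rm(a)]
\item It is a union of $\ell$-blocks, by \cite{BM}.
\item Its members are cuspidal, as $s_0$ is irreducible.
\item It contains no dual of a member, even after a twist by a power of the $q$-power
map, as $-1$ is not a power of $q$ modulo $r'$.
\item Every central character occurs in it, as $r$ and $r'$ do not divide $Q-1$.
\end{enumerate}
Let $\fF$ be a frame of dimension $d$, and let $P$ be its stabilizer, with unipotent
radical $U$. Let $e_\fF$ be the central idempotent of $P$ belonging to the characters of
$P/U$ whose factors on $\GL(X)$ and $\GL(Y)$ lie in $\mathcal E$. By (a) we may view it
in $kP$. Clearly $ge_\fF g^{-1}=e_{g\fF}$. By (d), the projective $kZ$-module
$e_\fF kP$ contains $kZ$.

\begin{lemma}\label{orth}
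If $\fF\ne\fF'$ have the same admissible dimension $d>n/3$, then $e_\fF e_{\fF'}=0$.
\end{lemma}

\begin{proof}
This is the usual Harish-Chandra argument, and we may work in characteristic $0$.
Suppose that the product is non-zero. The flag $X'\le Y'^\perp$ cuts out a flag in $X$,
and the image of $P\cap U'$ in $P/U$ contains the unipotent radical of its stabilizer in
$\GL(X)$. By (b) this flag is trivial. Since $\dim Y'^\perp/X'<d$, either $X=X'$ or
$X\cap Y'^\perp=0$. The same holds with $X$ and $Y$ interchanged. So the two frames are
opposite, and $P\cap P'$ is a common Levi subgroup. It acts on $X'$ as on the
(conjugate) dual of $Y$, so the product vanishes by (c).
\end{proof}

\begin{lemma}\label{regular}
Let $\Gamma$ be the stabilizer in $G$ of a decomposition with summands of dimension at
most $m$, and let $n$ be large in terms of $m$. If $d>n/3$ and frames of dimension $d$
exist, then $\Gamma/Z$ has at least ten regular orbits on them.
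\end{lemma}

\begin{proof}
There are at least $Q^{n^2/10}$ frames, and $|\Gamma|\le(nQ^{m^2})^n$. So it suffices to
show that $\sum_{g\in\Gamma\setminus Z}\Pr(gX=X)<1/2$ for a random frame. An element of
support $s<n/2$ agrees with an element of $Z$ on all but at most $2s$ summands. Hence,
for every $s$, at most $Q(n^2Q^{m^2})^{2s}$ elements of $\Gamma$ have support $s$.

In the linear case call all vectors singular, and put $E^\perp=N$. If $E$ is totally
singular of dimension $e\le n/9$, there are at least $Q^{n-e-2}$ singular vectors in
$E^\perp\setminus E$. So for $v\notin E$,
\begin{equation}\label{vec}
\Pr(v\in X\mid E\le X)\le Q^{d+e+2-n}\le Q^{-n/3}.
\end{equation}

Let $g$ have support $s\le\sqrt n$. After scaling, $\dim[N,g]=s$. If $gX=X$, then $X$
meets $[N,g]$ or lies in $C_N(g)$. This has probability at most $Q^{s-n/3}+Q^{2-d}$. The
sum over all such $g$ tends to $0$ as $n\to\infty$, uniformly in $Q$.

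Let $s>\sqrt n$. Condition on $E\le X$, where $e\le s/10$, and choose $x$ uniformly in
$X\setminus E$. Then $x$ is a uniform singular vector of $E^\perp\setminus E$. At most
$Q^{n-s+e+1}$ vectors satisfy $gx\in E+\langle x\rangle$. By \eqref{vec}, $gx\in X$ has
probability at most $2Q^{-s/3}$. If this event occurs, replace $E$ by
$E+\langle x,gx\rangle$ and repeat. Starting from $E=0$ we obtain
$\Pr(gX=X)\le(2Q^{-s/3})^{\lfloor s/20\rfloor}$. The sum over these $g$ also tends to
$0$ uniformly in $Q$.
\end{proof}

\begin{lemma}\label{product}
Given $m$, there is $C_2$ such that the following holds for $V$ of large rank. If
$N=N_1\perp\dots\perp N_t$ with $\dim N_i\le m$, and $M=\prod G(N_i)$, then
$\rho_M(V)\ge D/|N|^{C_2}$.
\end{lemma}

\begin{proof}
As $n$ is large, many of the summands are isometric, say of dimension $m'$. Choose an
odd prime $d_1$, large but bounded in terms of $m$, such that $d=2m'd_1$ is admissible.
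At most two primes are excluded. Form four disjoint sums $N^{(1)},\dots,N^{(4)}$, each
of $4d_1$ of these summands, and let $N_0$ be their sum. In the form case each $N^{(i)}$
is hyperbolic. By Lemma \ref{regular}, $N^{(i)}$ has a frame $\fF_i=(X_i,Y_i)$ of
dimension $d$ whose stabilizer in $M\cap G(N^{(i)})$ is the group $Z^{(i)}$ of scalars.
The stabilizer of $\fF_i$ in $G(N^{(i)})$ is $A(\fF_i)\rtimes L(\fF_i)$.

Fix bases, and define a character $\lam$ of $A(\bigoplus\fF_i)$ as follows. It is trivial
on each $A(\fF_i)$. The matrix of $\beta_\lam$ on $X_i\times Y_j$, $i\ne j$, is the
identity, except that the matrices for $(i,j)=(2,4),(3,4)$ generate the algebra
$M_d(\FF)$. In the form case we prescribe these matrices only for $i<j$. Let an element
of $L=\prod L(\fF_i)$ fix $\lam$. The identity blocks force its four components to be
equal and to preserve the standard pairing. The other two blocks then force it to be
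scalar.

Let $V_0$ be a simple $kG(N_0)$-module containing $\lam$, with central character
$\zeta_0$. By the last paragraph, the fixed points of $\prod A(\fF_i)$ on $V_0$ contain
$k_{\zeta_0}L$. Put $e=\prod e_{\fF_i}$, $\tilde Z=\prod Z^{(i)}$ and
$K_0=M\cap G(N_0)$. Then $eV_0$ contains $k_{\zeta_0}\tilde Z$. By Lemma \ref{orth},
$ehe=0$ for $h\in K_0\setminus\tilde Z$. So Lemma \ref{sparse} gives
$\rho_{K_0}(V_0)\ge1\ge\dim V_0/|N|$, the last inequality because $\dim N_0$ is bounded.
The other factor of $M$ has a base of size at most $m$, and $\lam$ has rank at least
$d\ge2m+2$. Now apply Lemma \ref{discard}.
\end{proof}

It remains to deal with the permutations of the summands.

\begin{lemma}\label{colour}
Given $c\ge2$, there is $c'$ with the following property. For a nilpotent permutation
group $P$ on a finite set $\Omega$, one can partition $\Omega$ into parts of size at most
$c'$, and give one of ten colours to some parts of size at least $c$, so that each
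element of $P$ either fixes every part or maps a coloured part onto a part of a different
colour.
\end{lemma}

\begin{proof}
First let $r$ be large in terms of $c$. We find disjoint red and blue $c$-subsets of
$\mathbb Z/r$ such that every translation by $t$, $1\le t\le r/2$, maps a red set onto a
blue one. Put $u=c(2c+1)$. Colour red the intervals of length $c$ starting at $i(2c+1)$,
$0\le i<c$. Colour blue those starting at the multiples of $c$ in $[u,u+r/2]$. This deals
with $t\ge u$: take $i\equiv-t\pmod c$. For each $t<u$, place a red progression $S_t$
with $c$ terms and difference $2t$, and the blue set $S_t+t$, in the unused part of the
circle.

Orbits of $P$ of size less than $c$ will be uncoloured parts. In each other orbit,
nilpotency gives a block $\Delta$ of size at least $c$ that is the union of a prime
number $r$ of blocks of size less than $c$. The stabilizer of $\Delta$ permutes these as
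the regular group $\mathbb Z/r$. If $r$ is large, divide $\Delta$ according to the
pattern above, and make the unused blocks uncoloured parts. Otherwise make $\Delta$ a
single red part. Transport this division to each translate of $\Delta$ by some element of
$P$.

By Lemma \ref{cited}(ii), there is a colouring $\kappa$ of the set of all these
translates, with five colours, that is preserved only by elements fixing each translate.
The colour of a red or blue part will be the pair consisting of this label and the value
of $\kappa$ on its translate. Let $h\in P$. It maps each translate onto a translate by
some rotation of $\mathbb Z/r$. If a rotation is non-zero and $r$ is large, then $h$ maps
a red part onto a blue one or conversely. Otherwise $h$ maps parts to corresponding
parts. It then either changes a value of $\kappa$ or fixes every part.
\end{proof}

\begin{propo}\label{small}
Given $m$, there is $C_3$ such that the following holds for $V$ of large rank. If a
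nilpotent subgroup $H\ge Z$ permutes the summands of a decomposition with
$\dim N_i\le m$, then $\rho_H(V)\ge D/|N|^{C_3}$.
\end{propo}

\begin{proof}
Apply Lemma \ref{colour} to the set of summands, with $c$ large in terms of $m$. For a
part $S$ put $N_S=\sum_{i\in S}N_i$, and let $M=\prod_SG(N_S)$. By Lemma \ref{product},
$\rho_M(V)\ge D/|N|^{C_3}$ for some $C_3$ depending only on $m$.

For each coloured part $S$, Lemma \ref{regular} gives frames
$\fF_{S,1},\dots,\fF_{S,10}$ of $N_S$, of one admissible dimension greater than
$\frac13\dim N_S$. They lie in distinct regular orbits of the stabilizer of the
decomposition of $N_S$, modulo scalars. Call two parts equivalent if some isometry
between their spaces maps summands to summands. We choose the frames for one part in each
class, and transport them to the others by such isometries.

Let $e=\prod_Se_{\fF_{S,c(S)}}\in kM$, where $S$ runs over the coloured parts and $c(S)$
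is the colour of $S$. Let $K$ consist of the elements of $H\cap M$ that are scalar on
each coloured $N_S$. If $h\in H\setminus K$, there are coloured parts $S,S'$ with
$hS'=S$ and $h\fF_{S',c(S')}\ne\fF_{S,c(S)}$. So $ehe=0$ by Lemma \ref{orth}. The
$K$-module $ek_\zeta M$ contains $k_\zeta K$, by property (d). Hence Lemma \ref{sparse}
gives $\rho_H(V)\ge\rho_K(eV)\ge\rho_M(V)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
By Lemma \ref{dim}(i), we may assume that $V$ has large rank. Choose a decomposition
preserved by $H$ with as many summands as possible. The groups induced on the summands
are then primitive. Form the sum of the summands of dimension at least $m_0$, and the sum
of the others. Let $N_0$ be the larger of these two spaces and $N_1$ the other one. Let
$K_0,K_1$ be the groups that $H$ induces on them.

By Proposition \ref{large} or \ref{small}, there are absolute constants $j$ and $C'$ such
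that $\rho_{K_0}(V_0)\ge\dim V_0/|N|^{C'}$ for every simple $kG(N_0)$-module $V_0$ of
rank at least $j$. We may take $j\ge6$ even. If $N_1=0$ we are done. Otherwise choose a
character $\lam$ of full rank for a frame of dimension $j$ in $N_0$. By Lemma
\ref{cited}(i), $K_1$ has a base of size at most $2$. So Lemma \ref{discard} gives
\[
\rho_H(V)\ge\rho_{K_0\times K_1}(V)\ge D/|N|^{C'+3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
Apply Theorem \ref{main} to $\langle g\rangle Z$, $TZ$ and $RZ$. Now let
$G_0=\mathrm{SL}_n(q)$ or $\mathrm{SU}_n(q)$, and let $V$ be a simple $kG$-module lying
over the given $kG_0$-module. A maximal torus $T$ containing $g$ satisfies $G=G_0T$. So
the simple summands of $V|_{G_0}$ are conjugate under $C_G(g)$, and $g$ has the same
minimum polynomial on each of them as on $V$.
\end{proof}

\end{document}
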